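\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\QCD}{\mathsf{QCD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hmm}{\hat{\mathfrak{m}}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\Leb}{\mathcal{L}^1}
\newcommand{\Rays}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\geo}{geo}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\title{A short proof of the Poincar\'e and log-Sobolev inequalities\\ under the Quasi Curvature-Dimension condition}
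\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E.~Milman showed that the $L^p$-Poincar\'e and log-Sobolev constants of $\QCD(Q,K,N)$ spaces are, up to a factor of $Q$, those of one-dimensional $\CD(K,N)$ spaces. His proof starts from the needle decomposition of spaces with the Measure Contraction Property. We prove the same theorem, with the same constants, without assuming any localization result. The main point is that absolute continuity of Wasserstein geodesics makes the reference measure quasi-invariant under translation along transport rays, and hence equivalent to a product measure. A single Radon--Nikodym derivative then provides all of the needles. Neither the disintegration theorem nor any regularity theory for conditional measures is used.
\end{abstract}

\section{Introduction}

The Curvature-Dimension condition $\CD(K,N)$ of Lott--Villani \cite{LV} and Sturm \cite{St} expresses a lower bound on Ricci curvature and an upper bound on dimension through the behaviour of densities along Wasserstein geodesics. Many of its sharp consequences are proved by localization, that is, by cutting the space into weighted segments, or needles. This method goes back to Payne and Weinberger \cite{PW}. Klartag \cite{Kl} brought it to Riemannian manifolds by means of $L^1$-Optimal-Transport. Cavalletti and Mondino \cite{CM1,CM2} carried it over to essentially non-branching $\CD(K,N)$ spaces, and derived sharp functional inequalities there.

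Strictly sub-Riemannian manifolds satisfy no $\CD$ condition \cite{Ju}. Many of them do satisfy the weaker Measure Contraction Property $\MCP$ \cite{Oh,St}, as well as the interpolation inequalities of Balogh--Krist\'aly--Sipos \cite{BKS} and Barilari--Rizzi \cite{BR2}. This led E.~Milman \cite{Mi} to the Quasi Curvature-Dimension condition $\QCD(Q,K,N)$, in which the $\CD$ density estimate may fail by a factor $Q\geq 1$. His main theorem \cite[Theorem 2.9]{Mi} says that the $L^p$-Poincar\'e and log-Sobolev constants then deteriorate by at most the same factor.

The proof in \cite{Mi}, the only one we know of, has three stages: localize, compare each needle with a $\CD(K,N)$ needle, and perturb the one-dimensional inequality. Most of the work is in the first stage, which imports the localization theorem for $\MCP$ spaces built up in \cite{BC,Ca1,CM1,CMi,CM3}. That theorem involves the analysis of forward and backward branching points, a measurable cross-section of the rays, a strongly consistent disintegration, and contraction estimates showing that the conditional measures have continuous densities. On top of it, \cite{Mi} settles the joint measurability of these densities and uses their continuity to pass the $\QCD$ condition to the needles.

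We keep the three stages, but prove each of them directly, from the definitions and the standard facts listed in Section \ref{sec:prelim}. Three changes make this short.
\begin{itemize}
\item We only use rays with both endpoints in the given domain. They form a compact set, and almost every point on a ray lies on a largest one, which serves as its label. No cross-section is needed, and the needles have the right length from the start.
\item Translation along the rays is an optimal transport, so it preserves null sets. By Fubini's theorem the measure, in the coordinates (ray, position), is equivalent to a product. This replaces both the disintegration and the contraction estimates, and the resulting density is jointly measurable by construction.
\item The $\QCD$ inequality on a needle is now known only almost everywhere. That is enough, because its variables separate, and this yields the comparison with a $\CD(K,N)$ needle with no continuity assumption.
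\end{itemize}

Here is the application highlighted in \cite{Mi}. We write $\geo(\Omega)$ for the union of all geodesics with endpoints in $\Omega$, and $|\nabla f|$ for the local Lipschitz constant of $f$.

\begin{theorem}[{\cite[Theorem 1.1]{Mi}}] \label{thm:app}
Let $X$ be an ideal generalized H-type group of corank $k$, with its Carnot--Carath\'eodory metric and Haar measure $\mm$. Let $\Omega\subset X$ be closed with $\diam\Omega\leq D<\infty$, let $f$ be locally Lipschitz, and let $p\in(1,\infty)$. Then, with $C$ a universal constant,
\begin{align*}
\int_\Omega |f|^{p-2}f\,d\mm=0 \ &\Rightarrow\ \frac{p-1}{4^k}\Big(\frac{2\pi}{p\sin(\pi/p)D}\Big)^p\int_\Omega|f|^p\,d\mm\leq\int_{\geo(\Omega)}|\nabla f|^p\,d\mm,\\
\int_\Omega (f^2-1)\,d\mm=0 \ &\Rightarrow\ \frac{\pi^2}{4^k\,2CD^2}\int_\Omega f^2\log f^2\,d\mm\leq\int_{\geo(\Omega)}|\nabla f|^2\,d\mm .
\end{align*}
\end{theorem}

Several ideas below are borrowed, although we reprove what we use. Balancing the needles with a Kantorovich potential is due to Klartag \cite{Kl}. Cavalletti \cite{Ca1,Ca2} observed that motions along rays which are monotone in the potential are $W_2$-optimal, and that branching towards a level set contradicts the existence of optimal maps. Labelling a point by its ray, viewed in a space of segments, is customary in the Euclidean Monge problem \cite{Am}. The affine test maps, and the optimization over their slope, come from \cite{CM1,Mi}.

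The closest precedent for our key Lemma \ref{lem:product} is due to Bianchini and Cavalletti \cite{BC}. Given a disintegration, they deduce absolute continuity of the conditional measures from a non-degeneracy assumption on translations along rays. Our averaging argument is the classical one showing that a quasi-invariant measure on a group is equivalent to Haar measure. Proposition \ref{prop:envelope} is an almost-everywhere form of \cite[Proposition 5.7]{Mi}; it uses the same infimum of model functions, and is related to the sandwich theorems of \cite{BMN,NP}. The last stage is the perturbation argument of Holley and Stroock \cite{HS}, as in \cite{Mi}.

Section \ref{sec:results} contains the definitions and statements, and Section \ref{sec:prelim} the facts we quote. The three stages occupy Sections \ref{sec:loc}, \ref{sec:1D} and \ref{sec:ineq}. Section \ref{sec:remarks} comments on the scope of the argument.

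\section{Statement of the results} \label{sec:results}

\subsection{The Quasi Curvature-Dimension Condition}

Throughout, $(X,\sfd)$ is a complete separable metric space and $\mm$ is a locally finite Borel measure. Let $\Geo(X)$ be the space of constant-speed minimizing geodesics $\gamma:[0,1]\to X$, with the uniform metric. For a probability measure $\nu$ on $\Geo(X)$ we write $\mu_t$ for the law of $\gamma_t$, and $\rho_t=d\mu_t/d\mm$ when $\mu_t\ll\mm$. We call $\nu$ an \emph{optimal dynamical plan} if the law of $(\gamma_0,\gamma_1)$ minimizes $\int\sfd^2$ among the couplings of $\mu_0$ and $\mu_1$.

As in \cite{Mi}, the space is called \emph{Monge} if the following holds for all probability measures $\mu_0\ll\mm$ and $\mu_1$ on $\supp\mm$ with finite second moments. There is exactly one optimal dynamical plan $\nu$ between them, and:
\begin{itemize}
\item[(M1)] $\nu$ is induced by a map: $\nu=S_\sharp\mu_0$, where $S(x)$ is a geodesic starting at $x$;
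\item[(M2)] $\mu_t\ll\mm$ for all $t\in[0,1)$.
\end{itemize}

Fix $K\in\R$, $N\in(1,\infty)$ and $Q\geq1$, and put $\kappa=K/(N-1)$. Let $\sn$ solve $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$, and let $\cs=\sn'$. For $t\in(0,1)$ and $\theta \geq 0$ set
\[
\sigma^{(t)}(\theta)=\frac{\sn(t\theta)}{\sn(\theta)},\qquad \tau^{(t)}(\theta)=t^{\frac1N}\sigma^{(t)}(\theta)^{\frac{N-1}{N}},
\]
with the conventions $\sigma^{(t)}(0)=t$, and $\sigma^{(t)}(\theta)=+\infty$ if $\kappa\theta^2\geq\pi^2$.

\begin{definition}[\cite{Mi}]
A Monge space satisfies $\QCD(Q,K,N)$ if for all boundedly supported probability measures $\mu_0,\mu_1\ll\mm$ and all $t\in(0,1)$, for $\nu$-a.e.\ $\gamma$,
\begin{equation} \label{eq:QCD}
Q^{\frac1N}\rho_t(\gamma_t)^{-\frac1N}\geq\tau^{(1-t)}(\theta)\,\rho_0(\gamma_0)^{-\frac1N}+\tau^{(t)}(\theta)\,\rho_1(\gamma_1)^{-\frac1N},\qquad\theta=\sfd(\gamma_0,\gamma_1).
\end{equation}
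\end{definition}

The case $Q=1$ is $\CD(K,N)$. The condition $\MCP(K,N)$ is obtained by taking $Q=1$, deleting the last term, and allowing singular $\mu_1$. Let $\QCD_{reg}(Q,K,N)$ be the family of Monge spaces which satisfy $\QCD(Q,K,N)$ and also $\MCP(K',N')$ for some $K'\in\R$ and $N'\in(1,\infty)$. Let $\CD_1(K,N)$ be the family of $\CD(K,N)$ spaces of the form $(\R,|\cdot|,h\Leb)$.

\subsection{Functional Inequalities on $\QCD$ spaces}

We treat the two inequalities together, using the notation
\[
\begin{array}{llll}
L^p\text{-Poincar\'e }(*=p): & p\in(1,\infty), & Z(y)=|y|^{p-2}y, & F(y)=|y|^p;\\[2pt]
\text{log-Sobolev }(*=LS): & p=2, & Z(y)=y^2-1, & F(y)=\frac12y^2\log y^2 .
\end{array}
\]
In both cases $F$ vanishes wherever $Z$ does. For $\Omega\subset\supp\mm$, let $\lambda_*[(X,\sfd,\mm),\Omega]$ be the best constant $\lambda$ such that all locally Lipschitz $f:X\to\R$ satisfy
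\[
\int_\Omega Z(f)\,d\mm=0\quad\Rightarrow\quad\lambda\int_\Omega F(f)\,d\mm\leq\int_{\geo(\Omega)}|\nabla f|^p\,d\mm ,
\]
where $|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$, or $0$ at an isolated point. For a family $\mathcal X$ of spaces, $\lambda_*[\mathcal X,D]$ is the infimum of these constants over all members of $\mathcal X$ and all closed $\Omega\subset\supp\mm$ with $\diam\Omega\leq D$. The same infimum, restricted to $\Omega=\supp\mm$, is denoted by $\bar\lambda_*[\mathcal X,D]$.

\begin{theorem}[{Main Theorem, \cite[Theorem 2.9]{Mi}}] \label{thm:main}
For all $K\in\R$, $N\in(1,\infty)$, $Q\geq1$, $D\in(0,\infty)$, and for $\lambda_*=\lambda_p$ $(1<p<\infty)$ as well as $\lambda_*=\lambda_{LS}$,
\[
\bar\lambda_*[\CD_1(K,N),D]\ \geq\ \lambda_*[\QCD_{reg}(Q,K,N),D]\ \geq\ \frac1Q\,\bar\lambda_*[\CD_1(K,N),D].
\]
\end{theorem}

Theorem \ref{thm:app} follows from this exactly as in \cite{Mi}. If the group has dimension $n$, put $N=n+2k$. It is Monge \cite{FR} and satisfies $\MCP(0,N)$ \cite{BR1}, and by \cite{BR2},
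\[
\rho_t(\gamma_t)^{-\frac1n}\geq(1-t)^{\frac Nn}\rho_0(\gamma_0)^{-\frac1n}+t^{\frac Nn}\rho_1(\gamma_1)^{-\frac1n}.
\]
Concavity of $y\mapsto y^{n/N}$ turns this into $\QCD(4^k,0,N)$. The one-dimensional constants for $K=0$ are $\bar\lambda_p=(p-1)\big(\frac{2\pi}{p\sin(\pi/p)D}\big)^p$ and $\bar\lambda_{LS}\geq\frac{\pi^2}{CD^2}$; see \cite{Va,Cal}.

\subsection{One-dimensional $\QCD$ densities}

Let $I$ be a compact interval of positive length. For $s_0,s_1\in I$ and $t\in(0,1)$ we write $s_t=(1-t)s_0+ts_1$ and $\theta=|s_1-s_0|$. A Borel function $h:I\to(0,\infty)$ is an \emph{a.e.\ $\QCD(Q,K,N)$ density} if
\begin{equation} \label{eq:1D}
\big(Qh(s_t)\big)^{\frac1{N-1}}\geq\sigma^{(1-t)}(\theta)\,h(s_0)^{\frac1{N-1}}+\sigma^{(t)}(\theta)\,h(s_1)^{\frac1{N-1}}
\end{equation}
for Lebesgue-almost every $(s_0,s_1,t)\in I\times I\times(0,1)$. A function $h:I\to[0,\infty)$ is a \emph{$\CD(K,N)$ density} if \eqref{eq:1D} holds with $Q=1$ for all $s_0,s_1$ in the interior of $I$ and all $t\in(0,1)$.

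\begin{proposition} \label{prop:envelope}
For every a.e.\ $\QCD(Q,K,N)$ density $h$ on $I$ there is a $\CD(K,N)$ density $\bar h$ on $I$ with $h\leq\bar h\leq Qh$ almost everywhere.
\end{proposition}

\subsection{Localization Theorem}

Let $X$ be proper, $\Omega\subset X$ compact and $u:X\to\R$ a $1$-Lipschitz function. A \emph{ray} is a member of
\[
\Rays=\{\alpha\in\Geo(X)\ ;\ \alpha_0,\alpha_1\in\Omega,\ \ u(\alpha_1)-u(\alpha_0)=\sfd(\alpha_0,\alpha_1)\}.
\]
This set is compact by the Arzel\`a--Ascoli theorem. The function $u$ maps a ray $\alpha$ isometrically onto $I_\alpha=[u(\alpha_0),u(\alpha_1)]$, an interval of length $|I_\alpha|\leq\diam\Omega$. In particular a ray is determined by its image, and we identify the two. Put
\[
W=\{(\alpha,s)\in\Rays\times\R\ ;\ |I_\alpha|>0,\ s\in I_\alpha\},
\]
and let $r(\alpha,s)$ be the point of $\alpha$ at which $u=s$. The map $r$ is continuous on $W$. Its image $T=r(W)$, the union of the non-constant rays, is a bounded $\sigma$-compact subset of $\geo(\Omega)$.

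\begin{theorem}[Localization on Monge spaces] \label{thm:loc}
Let $(X,\sfd,\mm)$ be a proper geodesic Monge space with $\supp\mm=X$. Let $\Omega\subset X$ be compact, and let $g$ be a bounded Borel function vanishing outside $\Omega$ with $\int g\,d\mm=0$. Then there are a $1$-Lipschitz function $u$, a finite Borel measure $\qq$ on the set of non-constant rays, and a Borel function $h:W\to(0,\infty)$ such that, with $h_\alpha=h(\alpha,\cdot)$:
\begin{enumerate}
\item[(1)] For every bounded Borel function $\varphi$ on $T$,
\[
\int_T\varphi\,d\mm=\int\int_{I_\alpha}\varphi(r(\alpha,s))\,h_\alpha(s)\,ds\,\qq(d\alpha).
\]
\item[(2)] $g=0$ $\mm$-a.e.\ outside $T$, and $\int_{I_\alpha}g(r(\alpha,s))\,h_\alpha(s)\,ds=0$ for $\qq$-a.e.\ $\alpha$.
\item[(3)] If the space satisfies $\QCD(Q,K,N)$, then $h_\alpha$ is an a.e.\ $\QCD(Q,K,N)$ density on $I_\alpha$ for $\qq$-a.e.\ $\alpha$.
\end{enumerate}
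\end{theorem}

\section{Preliminaries} \label{sec:prelim}

Apart from basic measure theory, the proof of Theorem \ref{thm:main} quotes only the following facts.

\begin{itemize}
\item[(P1)] \emph{Kantorovich duality} \cite[Theorem 5.10]{Vi}. Two compactly supported finite measures of equal mass on $X$ admit a coupling $\pi$ and a $1$-Lipschitz $u:X\to\R$ with $u(y)-u(x)=\sfd(x,y)$ for $\pi$-a.e.\ $(x,y)$.
\item[(P2)] An increasing map $A:\R\to\R$ is an optimal transport, for the quadratic cost, from any compactly supported probability measure to its image under $A$. Indeed, its graph is cyclically monotone \cite[Theorem 5.10]{Vi}.
\item[(P3)] A continuous surjection between compact metric spaces has a Borel right inverse (a case of \cite[Theorem 5.2.1]{Sr}).
\item[(P4)] If a space satisfies $\MCP(K',N')$ with $N'<\infty$, then $\supp\mm$ is proper and geodesic; see \cite{Oh,St} and \cite[Section 6]{CMi}.
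\item[(P5)] If $h$ is a $\CD(K,N)$ density on $I$ with $\int_I h>0$, then $(\R,|\cdot|,h1_I\Leb)$ belongs to $\CD_1(K,N)$ \cite[Theorem A.2]{CMi}. Members of $\CD_1(K,N)$ are Monge and satisfy $\MCP(K,N)$ \cite[Section 6]{CMi}.
\end{itemize}

\section{A localization theorem for Monge spaces} \label{sec:loc}

In this section we prove Theorem \ref{thm:loc}. Let $\pi$ and $u$ be given by (P1) for the measures $g_+\mm$ and $g_-\mm$. (If these vanish, take $\pi=0$ and $u=0$.)

\subsection{The largest ray through a point}

\begin{lemma} \label{lem:largest}
There are a Borel set $T_0\subset T$ with $\mm(T\setminus T_0)=0$ and a Borel map $T_0\ni x\mapsto\alpha^x\in\Rays$ such that $\alpha^x$ contains every ray through $x$. Consequently,
\begin{equation} \label{eq:same}
x,y\in T_0\text{ lie on a common ray}\quad\Rightarrow\quad\alpha^x=\alpha^y .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\mm$-a.e.\ point has only one nearest point in a given non-empty closed set $C$. Suppose not. Distinct points can be separated by closed balls from a fixed countable family. So there are disjoint compact sets $C_1,C_2\subset C$ and a compact set $E$, with $\mm(E)>0$, on which $\sfd(\cdot,C_1)=\sfd(\cdot,C_2)=\sfd(\cdot,C)$. By (P3) there are Borel maps $S_i:E\to\Geo(X)$ such that $S_i(x)$ joins $x$ to $C_i$ and has length $\sfd(x,C)$. Let $\mu$ be the normalized restriction of $\mm$ to $E$. The plan $\frac12\big((S_1)_\sharp\mu+(S_2)_\sharp\mu\big)$ is optimal, since any transport of $\mu$ into $C$ costs at least $\int\sfd(\cdot,C)^2d\mu$. As $S_1\neq S_2$ everywhere, this contradicts (M1).

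Apply this to the non-empty level sets $\{u=z\}$ with $z$ rational, and obtain $T_0$ by removing from $T$ a Borel null set containing all exceptional points. Let $x\in T_0$. If a ray $\alpha$ passes through $x$ and $z\in I_\alpha$, then $r(\alpha,z)$ is at distance $|z-u(x)|$ from $x$, so it is a nearest point to $x$ in $\{u=z\}$. Hence two rays through $x$ agree at all common rational levels, and by continuity at all common levels. By compactness, one of the rays through $x$ starts at the lowest level, and one ends at the highest. Follow the first up to $x$ and the second from $x$ on. Along this curve $u$ increases at unit rate with respect to arclength, so it is a ray. It contains every ray through $x$, and we call it $\alpha^x$.

For closed $\mathcal B\subset\Rays$, the function $\ell_{\mathcal B}(x)=\sup\{|I_\alpha|\ ;\ x\in\alpha\in\mathcal B\}$, with $\sup\emptyset=-\infty$, is upper semi-continuous by compactness. Since $\alpha^x\in\mathcal B$ if and only if $\ell_{\mathcal B}(x)=\ell_{\Rays}(x)$, the map $x\mapsto\alpha^x$ is Borel. Finally, in \eqref{eq:same} we have $y\in\alpha^x$, so $\alpha^x\subset\alpha^y$, and symmetrically $\alpha^y\subset\alpha^x$.
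\end{proof}

We use the label as a coordinate. Define
\[
\Phi:T_0\to W,\quad\Phi(x)=(\alpha^x,u(x)),\qquad\hmm=\Phi_\sharp(\mm|_{T_0}),
\]
regard $\hmm$ as a finite measure on $\Rays\times\R$, and let $\qq$ be its first marginal. Since $r\circ\Phi=\mathrm{Id}$, the maps $\Phi$ and $r$ are, up to null sets, mutually inverse isomorphisms between $(T,\mm)$ and $(W,\hmm)$.

\subsection{Sliding along rays}

Maps of $\R$ will act on $\Rays\times\R$ through the second coordinate. For example, $(\alpha,s)+b=(\alpha,s+b)$.

\begin{lemma} \label{lem:slide}
Let $A(s)=as+b$ with $a>0$, and let $A_t=(1-t)\mathrm{Id}+tA$. Let $\eta\ll\hmm$ be a probability measure concentrated on $W\cap A^{-1}(W)$. Let $\nu$ be the law of the geodesic $t\mapsto r(A_tw)$ when $w$ has law $\eta$. Then $\nu$ is an optimal dynamical plan, and $(A_t)_\sharp\eta\ll\hmm$ for all $t\in[0,1)$.
\end{lemma}

\begin{proof}
We have $u_\sharp\mu_1=A_\sharp(u_\sharp\mu_0)$. Since $u$ is $1$-Lipschitz, (P2) shows that any coupling $\pi'$ of $\mu_0$ and $\mu_1$ satisfies
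\[
\int\sfd(x,y)^2\,d\pi'\geq\int|u(x)-u(y)|^2\,d\pi'\geq\int|A(s)-s|^2\,(u_\sharp\mu_0)(ds).
\]
The last integral is the cost of $\nu$, so $\nu$ is optimal.

Fix $t<1$. As $\mu_0=r_\sharp\eta\ll\mm$, (M2) gives $\mu_t\ll\mm$. Thus $\mu_t$, which is concentrated on $T$, is concentrated on $T_0$. So for $\eta$-a.e.\ $w=(\alpha,s)$, the points $x=r(w)$ and $y=r(A_tw)$ of $\alpha$ both lie in $T_0$. Moreover $\alpha=\alpha^x$, because $\eta\ll\hmm$. By \eqref{eq:same} we get $\alpha^y=\alpha$, that is, $A_tw=\Phi(y)$. Hence $(A_t)_\sharp\eta=\Phi_\sharp\mu_t\ll\hmm$.
\end{proof}

\begin{lemma} \label{lem:product}
The measures $\hmm$ and $\qq\otimes\Leb$ have the same null sets in $W$.
\end{lemma}

\begin{proof}
Let $W^\circ$ be the set of $(\alpha,s)\in W$ with $s$ in the interior of $I_\alpha$. We claim that for Borel $E\subset W^\circ$,
\begin{equation} \label{eq:quasi}
\hmm(E)=0\quad\Rightarrow\quad\hmm(E-b)=0\ \text{ for all }b\in\R .
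\end{equation}
Suppose that $\hmm(E-b)>0$. Each $w\in E-b$ has $w+b\in W^\circ$, and so $w+b/t\in W$ for all $t$ close to $1$. Hence $\{w\in E-b\ ;\ w+b/t\in W\}$ has positive measure for some rational $t\in(0,1)$. Apply Lemma \ref{lem:slide} to the normalized restriction $\eta$ of $\hmm$ to this set, with $A(s)=s+b/t$. Then $A_t$ is the translation by $b$, so $(A_t)_\sharp\eta\ll\hmm$ is a probability measure concentrated on $E$. Thus $\hmm(E)>0$, proving \eqref{eq:quasi}.

Now let $E\subset W$ be Borel. By Fubini's theorem and the translation invariance of $\Leb$,
\begin{equation} \label{eq:fubini}
\int_\R\hmm(E-b)\,db=\int\Leb\big(\{b\ ;\ (\alpha,s+b)\in E\}\big)\,\hmm(d\alpha,ds)=(\qq\otimes\Leb)(E).
\end{equation}
If $\hmm(E)=0$, then \eqref{eq:quasi} and \eqref{eq:fubini} give $(\qq\otimes\Leb)(E)=(\qq\otimes\Leb)(E\cap W^\circ)=0$.

Conversely, if $(\qq\otimes\Leb)(E)=0$, then \eqref{eq:fubini} gives $\hmm(E-b)=0$ for all $b$ in some countable dense set $B\subset\R$. Translating $(E-b)\cap W^\circ$ back with \eqref{eq:quasi}, we get $\hmm(E\cap(W^\circ+b))=0$ for $b\in B$. The sets $W^\circ+b$, $b\in B$, cover $W$, so $\hmm(E)=0$.
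\end{proof}

\subsection{Proof of Theorem \ref{thm:loc}}

\emph{Assertion (1).} By Lemma \ref{lem:product} and the Radon--Nikodym theorem, $\hmm=h\cdot(\qq\otimes\Leb)|_W$ for some Borel $h:W\to(0,\infty)$. The assertion is then the identity $\mm|_T=r_\sharp\hmm$.

\medskip\noindent
\emph{Assertion (2).} For $\pi$-a.e.\ $(x,y)$ we have $g(x)>0>g(y)$ and $u(y)-u(x)=\sfd(x,y)$, so any geodesic from $x$ to $y$ is a non-constant ray. Hence the marginals $g_\pm\mm$ are concentrated on $T$, and therefore on $T_0$. By \eqref{eq:same}, $\alpha^x=\alpha^y$ for $\pi$-a.e.\ $(x,y)$. So $g_+\mm$ and $g_-\mm$ have the same image under $x\mapsto\alpha^x$. The densities of these images with respect to $\qq$ are $\int_{I_\alpha}g_\pm(r(\alpha,s))h_\alpha(s)\,ds$, which therefore agree $\qq$-a.e.

\medskip\noindent
\emph{Assertion (3).} Fix $a>0$, $b\in\R$ and $t\in(0,1)$, and let $A(s)=as+b$ and $E=W\cap A^{-1}(W)$. Suppose that $(\qq\otimes\Leb)(E)>0$, and let $\eta=c\,(\qq\otimes\Leb)|_E$ be normalized to have mass one. Then $\eta\ll\hmm$, and Lemma \ref{lem:slide} provides an optimal dynamical plan $\nu$. For $j\in\{0,t,1\}$, the map $A_j$ has slope $1-j+ja$ and sends $E$ into $W$. So $(A_j)_\sharp\eta$ has density $c\,1_{A_j(E)}/((1-j+ja)h)$ with respect to $\hmm$. Applying the isomorphism $r$, we find that $\mu_j\ll\mm$ and
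\[
\rho_j(r(A_jw))=\frac{c}{(1-j+ja)\,h(A_jw)}\qquad\text{for $\eta$-a.e.\ }w .
\]
With $s_1=as_0+b$ and $\theta=|s_1-s_0|$, inequality \eqref{eq:QCD} now reads
\begin{equation} \label{eq:slope}
\big(Q\,(1-t+ta)\,h_\alpha(s_t)\big)^{\frac1N}\geq\tau^{(1-t)}(\theta)\,h_\alpha(s_0)^{\frac1N}+\tau^{(t)}(\theta)\,\big(a\,h_\alpha(s_1)\big)^{\frac1N}
\end{equation}
for $\qq\otimes\Leb$-a.e.\ $(\alpha,s_0)\in E$. This holds trivially when $E$ is null.

Both sides of \eqref{eq:slope} are Borel in $(\alpha,s_0,b,t)$. For each rational $a>0$, apply Fubini's theorem in these variables, and replace the variable $b$ by $s_1$. It follows that for $\qq$-a.e.\ $\alpha$ and a.e.\ $(s_0,s_1,t)\in I_\alpha\times I_\alpha\times(0,1)$, \eqref{eq:slope} holds for all rational $a>0$. Its coefficients are then finite, and it holds for all $a>0$ by continuity.

Let $P_0,P_1\in(0,\infty)$ be the two terms on the right of \eqref{eq:1D} for $h_\alpha$. The ratio $\beta=ta/(1-t+ta)$ takes all values in $(0,1)$, and \eqref{eq:slope} says that
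\[
\big(Qh_\alpha(s_t)\big)^{\frac1N}\geq(1-\beta)^{\frac1N}P_0^{\frac{N-1}N}+\beta^{\frac1N}P_1^{\frac{N-1}N}.
\]
For $\beta=P_1/(P_0+P_1)$ the right-hand side equals $(P_0+P_1)^{\frac{N-1}N}$, which is \eqref{eq:1D}. \qed

\section{One-dimensional $\QCD$ densities} \label{sec:1D}

\begin{proof}[Proof of Proposition \ref{prop:envelope}]
Put $\phi=h^{1/(N-1)}$ and $\psi=(Qh)^{1/(N-1)}$. We have $\kappa|I|^2\leq\pi^2$, since otherwise the right-hand side of \eqref{eq:1D} would be infinite on a set of positive measure. Thus $\sn>0$ on $(0,|I|)$.

On $\{s_0<s_1\}$, pass to the smooth coordinates $s=s_t$, $a=s-s_0$, $b=s_1-s$. By Fubini's theorem, \eqref{eq:1D} says that for a.e.\ interior point $s$ of $I$,
\[
\psi(s)\sn(a+b)\geq\sn(b)\,\phi(s-a)+\sn(a)\,\phi(s+b)
\]
for a.e.\ pair $a,b>0$ with $s-a,s+b\in I$. Fix such an $s$. Since $\sn(a+b)=\sn(a)\cs(b)+\cs(a)\sn(b)$, the variables separate:
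\[
\frac{\phi(s+b)-\psi(s)\cs(b)}{\sn(b)}\leq\frac{\psi(s)\cs(a)-\phi(s-a)}{\sn(a)} .
\]
Choose a real number $k$ between the essential supremum of the left-hand side and the essential infimum of the right-hand side. Then
\[
\ell(x)=\psi(s)\cs(x-s)+k\sn(x-s)
\]
satisfies $\ell\geq\phi$ a.e.\ on $I$, and $\ell(s)=\psi(s)$.

Let $\mathcal F$ be the set of all solutions of $\ell''+\kappa\ell=0$ with $\ell\geq\phi$ a.e.\ on $I$, and let $\bar\phi:I\to[0,\infty)$ be their pointwise infimum. We have just shown that $\mathcal F\neq\emptyset$ and that $\bar\phi\leq\psi$ a.e. As $\mathcal F$ lies in a two-dimensional space, it has a countable dense subset. This subset has the same infimum, so $\bar\phi\geq\phi$ a.e. Finally, for interior points $s_0,s_1$ and every $\ell\in\mathcal F$,
\[
\ell(s_t)=\sigma^{(1-t)}(\theta)\,\ell(s_0)+\sigma^{(t)}(\theta)\,\ell(s_1)\geq\sigma^{(1-t)}(\theta)\,\bar\phi(s_0)+\sigma^{(t)}(\theta)\,\bar\phi(s_1).
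\]
Taking the infimum over $\ell$ shows that $\bar h=\bar\phi^{N-1}$ is a $\CD(K,N)$ density.
\end{proof}

\section{Functional Inequalities on $\QCD$ spaces} \label{sec:ineq}

Write $\Lambda=\bar\lambda_*[\CD_1(K,N),D]$.

\subsection{One-dimensional case}

\begin{lemma} \label{lem:perturb}
Let $h$ be an a.e.\ $\QCD(Q,K,N)$ density on an interval $I$ with $|I|\leq D$. Let $J\subset I$ be Borel, and let $f:I\to\R$ be Lipschitz with $\int_JZ(f)h=0$. Then
\[
\Lambda\int_JF(f)\,h\leq Q\int_I|f'|^p\,h .
\]
\end{lemma}

\begin{proof}
We may assume that $f\not\equiv0$. Take $\bar h$ from Proposition \ref{prop:envelope}. We define constants $c,k$ and a function $F_c\geq0$ such that $F\leq F_c+kZ$.

In the Poincar\'e case, choose $c$ with $\int_IZ(f-c)\bar h=0$, and let $F_c(y)=|y-c|^p$ and $k=pc$. The required inequality follows from the convexity of $|y|^p$.

In the log-Sobolev case, let $c=\int_If^2\bar h\big/\int_I\bar h>0$, and let
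\[
F_c(y)=\tfrac12\big(y^2\log(y^2/c)-y^2+c\big),\qquad k=\tfrac12(1+\log c).
\]
Then $F_c\geq0$, and $F_c+kZ-F=\frac12(c-1-\log c)\geq0$.

By (P5), the definition of $\Lambda$ applies to $\bar h$ and the function $f-c$, respectively $f/\sqrt c$. It gives $\Lambda\int_IF_c(f)\bar h\leq\int_I|f'|^p\bar h$. Therefore
\[
\Lambda\int_JF(f)\,h\leq\Lambda\int_JF_c(f)\,h\leq\Lambda\int_IF_c(f)\,\bar h\leq\int_I|f'|^p\,\bar h\leq Q\int_I|f'|^p\,h . \qedhere
\]
\end{proof}

\subsection{Localization}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first inequality holds because $\CD_1(K,N)\subset\QCD_{reg}(Q,K,N)$ by (P5).

For the second, let $(X,\sfd,\mm)\in\QCD_{reg}(Q,K,N)$. By (P4), $\supp\mm$ is proper and geodesic. We may replace $X$ by $\supp\mm$: this preserves the Monge and $\QCD$ properties, and can only decrease $\geo(\Omega)$ and $|\nabla f|$. Let $\Omega$ be closed with $\diam\Omega\leq D$, hence compact, and let $f$ be locally Lipschitz with $\int_\Omega Z(f)\,d\mm=0$. Apply Theorem \ref{thm:loc} to $g=Z(f)1_\Omega$.

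The function $f_\alpha=f(r(\alpha,\cdot))$ is Lipschitz on $I_\alpha$, with $|f_\alpha'(s)|\leq|\nabla f|(r(\alpha,s))$ for a.e.\ $s$. Put $J_\alpha=\{s\in I_\alpha\ ;\ r(\alpha,s)\in\Omega\}$. By assertions (2) and (3), Lemma \ref{lem:perturb} applies for $\qq$-a.e.\ $\alpha$, and gives
\[
\Lambda\int_{J_\alpha}F(f_\alpha(s))\,h_\alpha(s)\,ds\leq Q\int_{I_\alpha}|\nabla f|^p(r(\alpha,s))\,h_\alpha(s)\,ds .
\]
Integrate with respect to $\qq$ and use assertion (1). On $\Omega\setminus T$ we have $Z(f)=0$ a.e.\ by assertion (2), and hence $F(f)=0$ a.e. We conclude that
\[
\Lambda\int_\Omega F(f)\,d\mm=\Lambda\int_{\Omega\cap T}F(f)\,d\mm\leq Q\int_T|\nabla f|^p\,d\mm\leq Q\int_{\geo(\Omega)}|\nabla f|^p\,d\mm . \qedhere
\]
\end{proof}

\section{Concluding Remarks} \label{sec:remarks}

\subsection{The role of the Measure Contraction Property}

The $\MCP(K',N')$ assumption entered only through (P4). The lower bound in Theorem \ref{thm:main} therefore holds on every Monge $\QCD(Q,K,N)$ space whose support is proper and geodesic. A relaxation of this assumption was anticipated in \cite[Section 4]{Mi}.

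This class is strictly larger than $\QCD_{reg}(Q,K,N)$ in general. Multiplying the measure of a Monge $\CD(K,N)$ space by any Borel function with values in $[1,Q]$ produces a Monge $\QCD(Q,K,N)$ space with the same support. On an interval, a multiplier with a jump destroys every $\MCP$ condition, since $\MCP$ densities are continuous in the interior of their support.

\subsection{Comparison with the general localization theorems}

Theorem \ref{thm:loc} contains what Theorem \ref{thm:main} needs, and does not supersede the localization theorems of \cite{CM1,CM3,Mi}. Those allow $g$ to have unbounded support, use complete transport rays, and produce continuous densities. The example above shows that continuity cannot be expected under our hypotheses.

\end{document}
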